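\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.5in,height=21.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dM}{\Delta\mathbf{M}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
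\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathcal{R}e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Reconstruction of networks of RSPs]{Networks of reinforced stochastic processes:\\ reconstruction of the network from the actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reinforced stochastic processes that interact through a weighted directed graph synchronize. Hence the differences among the agents, which carry all the information on the weighted adjacency matrix $W$, vanish in time. We determine when $W$ can still be recovered from one non-polarized trajectory of the agents' actions. With $N$ agents and reinforcement $r_n=cn^{-\gamma}+O(n^{-2\gamma})$, $1/2<\gamma\le1$, an estimator that is consistent for every irreducible $W$ exists if and only if $\gamma<1$ or $c\le c_N^*$, where $c_2^*=+\infty$, $c_3^*=1/3$ and $c_N^*=1/4$ for $N\ge4$. In particular, none exists for three or more standard P\'olya urns.

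For $\gamma<1$ we recover networks of bounded in-degree, without knowing $c$, $\gamma$ or the initial state, with error of order $\sqrt{\ln(nN)/n^{1-\gamma}}$; this order is optimal for $N\ge n$. For fixed $N$ and known $c$ and $\gamma<1$, an explicit least squares estimator is asymptotically efficient. For $\gamma=1$ we find its almost sure limit for every irreducible $W$. The limit is $W$ exactly when the eigenvalues with real part above $1-(2c)^{-1}$ have geometric multiplicity one.
\end{abstract}

\maketitle

\noindent{\em 2020 AMS classification:} 60K35, 62M05, 62F12; 60F15, 91D30.

\section{Framework, model and main ideas}

In many social, economic and biological systems one can record what the agents do, but not who influences whom. If the interaction makes the agents {\em synchronize}, the recovery of the network meets an intrinsic obstacle: an influence is visible only while the agents disagree, and synchronization removes the disagreement. This paper determines when, and how accurately, the network can nevertheless be recovered in a standard model of synchronization by reinforcement.

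The model comes from the literature on {\em interacting urns}. It was studied with a mean-field interaction in \cite{DLM,CDM,CDLM} and on a general network in \cite{ACG17}. The agents are the elements of $V=\{1,\dots,N\}$, with $N\ge2$. The influence of agent $h$ on agent $j$ is a weight $w_{h,j}\ge0$, and the matrix $W=[w_{h,j}]$ satisfies $W^\top\one=\one$. At time $n$ the agents have {\em inclinations} $\bZ_n\in[0,1]^N$. Given the past $\F_n$, they choose their next {\em actions} $X_{n+1,j}\in\{0,1\}$ independently, and
\begin{equation}\label{model}
E[\bX_{n+1}\mid\F_n]=W^\top\bZ_n,\qquad \bZ_{n+1}=(1-r_n)\bZ_n+r_n\bX_{n+1},
\end{equation}
where $r_n\sim cn^{-\gamma}$ with $c>0$ and $1/2<\gamma\le1$. Standard P\'olya urns correspond to $c=\gamma=1$. For irreducible $W$, all the inclinations converge almost surely to one random variable $Z_\infty$.

Inference on $W$ has been an aim of this theory from its beginning. Aletti, Crimaldi and Ghiglietti built tests on $W$ from the inclinations in \cite{ACG17}. In \cite{ACG19}, which is our starting point, they observed that usually only the actions are available, since $\bZ_0$ and the exact values of $r_n$ are unknown, and they obtained a test from the empirical means for $\gamma=1$. The case $\gamma<1$ was added in \cite{ACG20}, and Yang, Jiang, Hu and Bai \cite{YJHB} treated hierarchical and non-diagonalizable matrices. All these procedures rest on a central limit theorem for a single vector, whose limit covariance depends on $W$. This amounts to one Gaussian observation, however long the system is watched. For instance, under fixed mean-field alternatives with the same convergence rate, the statistic of \cite[Section 3.1]{ACG19} converges to a multiple of a $\chi^2$ variable, and so the power does not tend to one. To our knowledge, no consistent estimator of $W$ has been established.

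We use the whole trajectory and obtain the following results.
\begin{itemize}
\item[(i)] We find all the triples $(N,c,\gamma)$ for which some estimator is consistent for every irreducible $W$ (Theorem~\ref{th:exist}).
\item[(ii)] For $\gamma<1$ we give a finite-sample error bound for an estimator that does not use $\bZ_0$, $c$ or $\gamma$, together with a matching lower bound (Theorems~\ref{th:blind} and~\ref{th:fano}). For bounded in-degrees, the required observation time is of order $(\ln N)^{1/(1-\gamma)}$. Neither irreducibility nor a spectral gap is needed.
\item[(iii)] For $\gamma<1$, and for $\gamma=1$ when the agents synchronize at the rate $\sqrt n$, a least squares estimator is asymptotically normal and efficient (Theorem~\ref{th:eff}).
\item[(iv)] For $\gamma=1$ we compute the almost sure limit of this estimator for every irreducible $W$ (Theorem~\ref{th:limit}). It can be a wrong, random matrix. Theorem~\ref{th:imposs} gives conditions under which no other method avoids the failure; they hold for mean-field P\'olya urns with weak interaction.
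\end{itemize}

We briefly describe the arguments. The squared disagreement at time $k$ is typically of order $r_k$, and so the information on $W$ grows like $\tau_n=\sum_{k<n}r_k$. For (ii), note that the prediction of an agent with weights $\bw$ reacts to a new vector of actions through $r_k\bw$. Since the weights sum to one, this product determines both factors. We turn this remark into a lower bound for the prediction error of every wrong candidate, by the block small-ball method of Simchowitz et al.\ \cite{SMTJR}. An observation time logarithmic in $N$ is known for stable, fully observed linear diffusions \cite{BIM}; here the state is hidden, the dynamics slows down at an unknown rate, and stability is not assumed.

For $\gamma=1$, the rescaled disagreement behaves, in the time scale $\ln n$, like an Ornstein--Uhlenbeck process that may have stable, critical and explosive directions. A one-dimensional relative is the elephant random walk, whose memory parameter was estimated by Bercu and Laulin \cite{BL}. With explosive directions the general consistency condition of Lai and Wei \cite{LW82} can fail, and we adapt tools from the theory of autoregressions \cite{LW85}; see \cite{BaL} for continuous time. That repeated explosive roots make least squares inconsistent in vector autoregressions, through a regressor that depends on the future noise, is shown by Nielsen \cite{Nie} and by Phillips and Magdalinos \cite{PM}. The same mechanism is behind (iv). To pass from one estimator to all of them, we dominate a mixture of the laws of other networks by the law of $W$. The thresholds in (i) come from the constraint that these networks have nonnegative weights.

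Section~\ref{sec:not} fixes the notation. Section~\ref{sec:main} states the results and illustrates them on the mean-field interaction. The proofs are in Section~\ref{sec:proofs}, and Appendix~\ref{app} collects three auxiliary lemmas.

\section{Notation and assumptions}\label{sec:not}

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $|\bx|$ for the sum of the moduli of the entries of $\bx$, and $\be_j$ for the canonical basis vectors. The $j$-th column of $W$ is $\bw_j$. For a square matrix $A$ and $t>0$ we set $t^A=e^{A\ln t}$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

\begin{ass}\label{ass:r}
The vector $\bZ_0\in(0,1)^N$ is deterministic, $0<r_n<1$ for all $n$, and
$r_n=cn^{-\gamma}+O(n^{-2\gamma})$ with $c>0$ and $1/2<\gamma\le1$.
\end{ass}

This is the condition on $(r_n)_n$ used in \cite{ACG20}. It gives $\tau_n\sim cn^{1-\gamma}/(1-\gamma)$ for $\gamma<1$ and $\tau_n\sim c\ln n$ for $\gamma=1$.

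\begin{ass}\label{ass:W}
Except in Theorems~\ref{th:blind} and~\ref{th:fano}, the matrix $W$ is irreducible.
\end{ass}

We never assume that $W$ is diagonalizable. Let $P_W$ be the law of the actions and $\F_n=\sigma(\bX_1,\dots,\bX_n)$. Under the two assumptions, $\bZ_n\to Z_\infty\one$ almost surely \cite{ACG24a}. The event
\[
\cE=\{0<Z_\infty<1\}
\]
has positive probability, and probability one if $\gamma=1$ and $c\le1$ \cite{ACG24b}. We set $\sigma^2=Z_\infty(1-Z_\infty)$.

An {\em estimator} is a sequence of $\F_n$-measurable matrices. It is {\em consistent at} $W$ if it converges to $W$ in probability under $P_W(\cdot\mid\cE)$. The conditioning cannot be dropped. Indeed, if $\gamma<1$ or $c>1$, then $\sum_n\prod_{k<n}(1-r_k)<+\infty$, and so under every $W$ there is a positive probability that all the actions equal $0$.

Let $d=N-1$ and fix an $N\times d$ matrix $H$ whose columns are an orthonormal basis of $\one^\perp$. Set
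\[
\bY_n=H^\top\bZ_n,\qquad B=H^\top(I-W^\top)H,\qquad \lambda_c=1-(2c)^{-1}.
\]
The matrix $B^\top$ represents $I-W$ on the invariant subspace $\one^\perp$. Hence its eigenvalues are the numbers $1-\lambda$ with $\lambda\in Sp(W)\setminus\{1\}$, and the geometric multiplicities agree.

We speak of the {\em diffusive case} if $\gamma<1$, or if $\gamma=1$ and $\re(\lambda)<\lambda_c$ for all $\lambda\in Sp(W)\setminus\{1\}$. For $\gamma=1$, an eigenvalue $\lambda\ne1$ is {\em slow} if $\re(\lambda)>\lambda_c$, and $W$ is {\em regular} if each slow eigenvalue has geometric multiplicity one. Lebesgue-almost every $W$ is regular.

The inclinations are approximated from the actions as follows. Given a sequence $\rho=(\rho_k)_k$ in $(0,1)$, let
\[
\bZ_0^\rho=\tfrac12\one,\qquad \bZ^\rho_{k+1}=(1-\rho_k)\bZ^\rho_k+\rho_k\bX_{k+1}.
\]
We use the sequences $\rho_k(c',\gamma')=\min\{1/2,\,c'(k+1)^{-\gamma'}\}$.

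\section{Main results and discussion}\label{sec:main}

We begin with the question of existence. In this statement the estimator may depend on $\bZ_0$ and $(r_n)_n$.

\begin{theo}\label{th:exist}
Set $c_2^*=+\infty$, $c_3^*=1/3$ and $c_N^*=1/4$ for $N\ge4$. An estimator that is consistent at every irreducible $W$ exists if and only if $\gamma<1$ or $c\le c_N^*$.
\end{theo}

For $\gamma<1$ much more is true. Fix $s\ge1$. Let $\mathcal A_n$ be the set of the probability vectors in $\R^N$ with at most $s$ nonzero entries, all multiples of $1/n$. Let $\mathcal R_n$ be the set of the sequences $\rho(c',\gamma')$ such that $c'\in(0,n]$ and $\gamma'\in(0,1]$ are multiples of $n^{-2}$. For $j\in V$ and nonempty $S\subseteq V$, let $\widetilde\bw_{n,j}(S)$ be the first component of any pair $(\ba,\rho)$ that minimizes
\begin{equation}\label{contrast}
\sum_{k=n}^{2n-1}\big(X_{k+1,j}-\ba^\top\bZ_k^\rho\big)^2
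\qquad\text{over }(\ba,\rho)\in\mathcal A_n\times\mathcal R_n\text{ with }\supp\ba\subseteq S.
\end{equation}
Agents that always repeat the same action cannot be told apart, and so we introduce the set of {\em undecided} agents
\[
V_n(\epsilon)=\big\{h\in V:\ \epsilon\le[W^\top\bZ_k]_h\le1-\epsilon\ \text{ for }n\le k<2n\big\}.
\]
Its observable counterpart $\widetilde V_n$ consists of the agents $h$ such that every $\lceil\sqrt n\rceil$ consecutive terms of $X_{n+1,h},\dots,X_{2n,h}$ have average in $[2\epsilon,1-2\epsilon]$.

\begin{theo}\label{th:blind}
Let $1/2<\gamma<1$, $s\ge1$ and $0<\epsilon<1/6$. There is a constant $C$, depending only on $s$, $\epsilon$ and $(r_n)_n$, with the following property. If $n^{1-\gamma}\ge C\ln(nN)$, then for every $W$, with probability at least $1-(nN)^{-2}$:
\begin{itemize}
\item[(i)] for all $j$ with at most $s$ nonzero weights $w_{h,j}$, and all $S$ with $\supp\bw_j\subseteq S\subseteq V_n(\epsilon)$,
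\[
\big|\widetilde\bw_{n,j}(S)-\bw_j\big|\le C\sqrt{\frac{\ln(nN)}{n^{1-\gamma}}}\,;
\]
\item[(ii)] $V_n(3\epsilon)\subseteq\widetilde V_n\subseteq V_n(\epsilon)$.
\end{itemize}
\end{theo}

\begin{rem}\label{rem:blind}
With $S=\widetilde V_n$, the bound holds for every agent that has at most $s$ influencers, all in $V_n(3\epsilon)$, whatever happens in the rest of the network. If the nonzero weights are bounded below, thresholding identifies these influencers exactly after a time of order $(\ln N)^{1/(1-\gamma)}$. For a fixed irreducible $W$, take $s=N$ and $S=V$. This estimator has no input other than the actions, and by the Borel--Cantelli lemma its error is $O(\sqrt{\ln n/n^{1-\gamma}})$ almost surely on $\cE$.
\end{rem}

For the lower bound, take $\bZ_0=\frac12\one$ and $\delta\in(0,1]$. For $i<N$, let $W^{(i)}$ have columns $\bw_j=\be_1$ for $j<N$ and $\bw_N=(1-\delta)\be_1+\delta\be_i$. Agent $1$ evolves on its own. Hence the probability of $A_\epsilon=\{\epsilon\le Z_{k,1}\le1-\epsilon\text{ for all }k\}$ does not depend on $N,i,\delta$, and it is positive for small $\epsilon$. On $A_\epsilon$, both influencers of agent $N$ are in $V_n(\epsilon)$ for all $n$.

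\begin{theo}\label{th:fano}
Let $\gamma<1$ or $c>1/2$, and let $P(A_\epsilon)>0$. There is a constant $C$, depending only on $\epsilon$ and $(r_n)_n$, such that for all $N\ge4$, $n$, $\delta$ and every $\F_n$-measurable index $\hat\imath$,
\[
\min_{1<i<N}P_{W^{(i)}}(\hat\imath=i\mid A_\epsilon)\le\frac{C\delta^2\tau_n+\ln2}{\ln(N-2)}.
\]
\end{theo}

Taking for $\delta^2$ a small multiple of $\ln N/\tau_{2n}$ shows that the rate in Theorem~\ref{th:blind} is optimal for $N\ge n$, even if $\bZ_0$ and $(r_n)_n$ are known.

We now fix $N$ and suppose, as in \cite{ACG19}, that $c$ and $\gamma$ are known. If $\gamma<1$ or $c>1/2$, set $\check\bZ_k=\bZ_k^{\rho(c,\gamma)}$. In the remaining case, $\gamma=1$ and $c\le1/2$, the initial state is forgotten too slowly, and we set $\check\bZ_k=\bZ_k$; only in this case do we need to know $\bZ_0$ and $(r_n)_n$. With $\check\bY_k=H^\top\check\bZ_k$, define
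\begin{equation}\label{LS}
\check G_n=\sum_{k=1}^{n-1}\check\bY_k\check\bY_k^\top,\qquad
\widehat W_n=I+H\check G_n^{-1}\sum_{k=1}^{n-1}\check\bY_k(\bX_{k+1}-\check\bZ_k)^\top,
\end{equation}
and $\widehat W_n=I$ if $\check G_n$ is singular. This is the least squares estimator under the constraint of unit column sums.

In the diffusive case, let $\theta=0$ if $\gamma<1$ and $\theta=1/c$ if $\gamma=1$. The eigenvalues of $B-\frac\theta2I$ have positive real parts, and so there is a unique matrix $\Sigma$, which is positive definite, with
\[
B\Sigma+\Sigma B^\top-\theta\Sigma=I.
\]

\begin{theo}\label{th:eff}
In the diffusive case the following statements hold.
\begin{itemize}
\item[(i)] Under $P_W(\cdot\mid\cE)$, the matrix $\sqrt{\tau_n}\,(\widehat W_n-W)$ converges stably to a matrix with independent $\mathcal N(\mathbf 0,H\Sigma^{-1}H^\top)$ columns.
\item[(ii)] Let $W$ have positive entries. Set $\cE_n=\{\bZ_k\in[\epsilon,1-\epsilon]^N\text{ for }k\le n\}$, with $\epsilon>0$ so small that $P_W(\bigcap_n\cE_n)>0$. For $\Lambda\in\R^{d\times N}$, let $P_{n,\Lambda}$ be the law of $(\bX_1,\dots,\bX_n)$ under $W+\tau_n^{-1/2}H\Lambda$, conditioned on $\cE_n$. Then, under $P_{n,0}$,
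\[
\ln\frac{dP_{n,\Lambda}}{dP_{n,0}}=\tr(\Lambda^\top\Delta_n)-\tfrac12\tr(\Lambda^\top\Sigma\Lambda)+o_P(1),
\qquad \Delta_n=\sqrt{\tau_n}\,\Sigma H^\top(\widehat W_n-W),
\]
and the columns of $\Delta_n$ converge in law to independent $\mathcal N(\mathbf 0,\Sigma)$ vectors.
\end{itemize}
\end{theo}

\begin{rem}
Part (ii) is local asymptotic normality, with a central sequence that is linear in $\widehat W_n$. Hence $\widehat W_n$ attains the bounds of the H\'ajek--Le Cam convolution and local minimax theorems \cite[Section 3.11]{VW}, also in comparison with estimators that know $\bZ_0$ and $(r_n)_n$. The limit covariance does not depend on $Z_\infty$. For P\'olya urns in the diffusive case, the best possible rate is $\sqrt{\ln n}$.
\end{rem}

We turn to $\gamma=1$ and an arbitrary spectrum. The matrix
\[
K=\tfrac12I-cB
\]
has eigenvalues $c(\lambda-\lambda_c)$, with $\lambda\in Sp(W)\setminus\{1\}$. Write $\R^d=E_+\oplus E_0$, where the $K$-invariant subspace $E_+$ corresponds to the eigenvalues with positive real part and $E_0$ to the others. Let $\Pi_+$ and $\Pi_0$ be the associated projections. We will see that
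\[
\bxi=\lim_n n^{-K}\Pi_+\sqrt n\,\bY_n
\]
exists almost surely. Let $\cC\subseteq E_+$ be the span of $\bxi,K\bxi,K^2\bxi,\dots$, and let the columns of $F$ be an orthonormal basis of $(E_0\oplus\cC)^\perp$. Then $F^\top K=JF^\top$, where the eigenvalues of $J=F^\top KF$ have positive real parts. Let $Q$ be the positive definite solution of $JQ+QJ^\top=I$, and set
\begin{equation}\label{mirror}
W^\sharp=W-c^{-1}HFQ^{-1}F^\top H^\top,
\end{equation}
with $W^\sharp=W$ if $\cC=E_+$. Since $J-Q^{-1}=-QJ^\top Q^{-1}$, the matrix $W^\sharp$ is obtained by reflecting some slow eigenvalues of $W$ across the line $\re(\lambda)=\lambda_c$. It has unit column sums, but it may have negative entries.

\begin{theo}\label{th:limit}
Let $\gamma=1$. Almost surely on $\cE$,
\[
\widehat W_n=W^\sharp+O\Big(\frac{\ln\ln n}{\sqrt{\ln n}}\Big).
\]
If $W$ is regular, then $W^\sharp=W$ almost surely on $\cE$. If $W$ is not regular, then $P_W(W^\sharp=W_0\mid\cE)=0$ for every deterministic matrix $W_0$.
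\end{theo}

The next result concerns all estimators, including those that depend on $\bZ_0$ and $(r_n)_n$.

\begin{theo}\label{th:imposs}
Let $\gamma=1$. Suppose that $W\bu=\lambda\bu$ for all $\bu$ in a two-dimensional subspace $\mathcal U\subset\R^N$, where $\lambda_c<\lambda<1$. Let $\mathcal I$ be an arc of the unit circle of $\mathcal U$ on which
\[
W_\bu=W-2(\lambda-\lambda_c)\,\bu\bu^\top
\]
is nonnegative and irreducible. If an estimator $(T_n)_n$ is consistent at $W$, then
\[
\int_{\mathcal I}P_{W_\bu}\big(\{\|T_n-W\|>\delta\}\cap\cE\big)\,d\bu\longrightarrow0\qquad\text{for every }\delta>0.
\]
In particular, $(T_n)_n$ is inconsistent at $W_\bu$ for almost every $\bu\in\mathcal I$.
\end{theo}

\begin{example}
Consider the mean-field interaction $W(\alpha)=(1-\alpha)I+\alpha N^{-1}\one\one^\top$ with $\alpha\in(0,1]$, for which $B=\alpha I$. If $\gamma<1$ or $2c\alpha>1$, the limit covariance in Theorem~\ref{th:eff}(i) is $(2\alpha-\theta)(I-N^{-1}\one\one^\top)$.

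Now take $N\ge3$ standard P\'olya urns, so that $P_W(\cE)=1$. For $\alpha\ge1/2$ the estimator $\widehat W_n$ is strongly consistent. For $\alpha<1/2$ we have instead
\[
\widehat W_n\ \stackrel{a.s.}{\longrightarrow}\ W(1-\alpha)+(1-2\alpha)\frac{H\bxi\bxi^\top H^\top}{\|\bxi\|^2}.
\]
Thus the weak interaction $\alpha$ looks like the strong interaction $1-\alpha$ in all directions but one. For $\bu=(\be_1-\be_2)/\sqrt2$, the matrix $W_\bu$ is the mean-field network with a stronger link between agents $1$ and $2$, and its entries are positive. Hence Theorem~\ref{th:imposs} applies, on an arc around $\bu$, for every $\alpha<1/2$. \qed
\end{example}

\subsection{Consequences for tests on the network}

Let $\overline N_n$ be the average of all the actions up to time $n$, which converges almost surely to $Z_\infty$. For a matrix $W_0$ in the diffusive case, set
\[
\mathcal T_n=\frac{\tr\big[(\widehat W_n-W_0)^\top H\check G_nH^\top(\widehat W_n-W_0)\big]}{\overline N_n(1-\overline N_n)}.
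\]
By Theorem~\ref{th:eff} and \eqref{gram} below, $\mathcal T_n$ converges in law to $\chi^2_{N(N-1)}$ under $P_{W_0}(\cdot\mid\cE)$. Under any other irreducible $W$, on $\cE$, the limit of $\widehat W_n$ differs from $W_0$, and the smallest eigenvalue of $\check G_n$ diverges by \eqref{gram} or \eqref{lower}. So the power of the test tends to one against {\em every} irreducible alternative, regular or not. Outside the diffusive case we do not determine the limit distribution of the estimation error.

\section{Proofs}\label{sec:proofs}

Theorem~\ref{th:exist} uses the other results and is proved last.

\subsection{Preliminary relations}

Set $\mathbf p_k=W^\top\bZ_k$, $v_{k,j}=p_{k,j}(1-p_{k,j})>0$ and $\dM_{k+1}=\bX_{k+1}-\mathbf p_k$. Given $\F_k$, the entries of $\dM_{k+1}$ are independent and centered, with variances $v_{k,j}$. From \eqref{model},
\begin{equation}\label{dyn}
\bZ_{k+1}=\big((1-r_k)I+r_kW^\top\big)\bZ_k+r_k\dM_{k+1},\qquad
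\bY_{k+1}=(I-r_kB)\bY_k+r_kH^\top\dM_{k+1}.
\end{equation}
Since $\mathbf p_{k+1}=(1-r_k)\mathbf p_k+r_kW^\top\bX_{k+1}$, we also have
\begin{equation}\label{slowvar}
|p_{k+1,j}-p_{k,j}|\le r_k,\qquad v_{k+1,j}\ge(1-r_k)^2v_{k,j}.
\end{equation}
For another network $W'$, the likelihood ratio is
\begin{equation}\label{LR}
\frac{dP_{W'}}{dP_W}\Big|_{\F_n}=\prod_{k<n}\prod_{j\in V}\Big(1+\frac{[(W'-W)^\top\bZ_k]_j\,\Delta M_{k+1,j}}{v_{k,j}}\Big).
\end{equation}

Subtracting the recursions for $\bZ^\rho$ and $\bZ$ gives
\begin{equation}\label{filter}
|Z^\rho_{k+1,j}-Z_{k+1,j}|\le(1-\rho_k)|Z^\rho_{k,j}-Z_{k,j}|+|\rho_k-r_k|.
\end{equation}
By Lemma~\ref{lem:rec}, there are therefore deterministic constants $C$ and $b_0>1/2$ such that
\begin{equation}\label{proxy}
\|\bD_k\|\le Ck^{-b_0},\qquad\text{where }\bD_k=\check\bZ_k-\bZ_k.
\end{equation}
If $W'$ is any real matrix with unit column sums, then $HH^\top(W'-I)=W'-I$, and \eqref{LS} becomes
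\begin{equation}\label{LSerr}
\widehat W_n-W'=H\check G_n^{-1}\sum_{k=1}^{n-1}\check\bY_k\big(\bX_{k+1}-W'^\top\bZ_k-W'^\top\bD_k\big)^\top.
\end{equation}

Finally, let $W$ be irreducible, and let $\alpha>0$ be smaller than the real parts of all the eigenvalues of $B$. We have $I-r_mB=e^{-r_mB}(I+O(r_m^2))$, all these matrices commute, and $\sum_mr_m^2<+\infty$. Hence $\|\prod_{m=k}^{n-1}(I-r_mB)\|\le Ce^{-\alpha(\tau_n-\tau_k)}$. Solving \eqref{dyn} and using Lemma~\ref{lem:ball}, we get $E\|\bY_n\|^4\le Cu_n^2$, where $u_0=1$ and $u_{n+1}=e^{-2\alpha r_n}u_n+r_n^2$. By Lemma~\ref{lem:rec},
\begin{equation}\label{mom}
E\|\bY_n\|^4=O(r_n^2)\quad\text{in the diffusive case},
\end{equation}
and this moment decays polynomially in all cases. Let $\bnu$ be the probability vector with $W\bnu=\bnu$. Then $\widetilde Z_n=\bnu^\top\bZ_n$ is a martingale with increments $r_n\bnu^\top\dM_{n+1}$ and limit $Z_\infty$, and $\|\bZ_n-\widetilde Z_n\one\|\le C\|\bY_n\|$. So, for some $b>0$,
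\begin{equation}\label{mom2}
E\|\bY_n\|^2\le E\|\bZ_n-Z_\infty\one\|^2=O(n^{-b}).
\end{equation}

\subsection{Proof of Theorem~\ref{th:blind} (reconstruction with unknown reinforcement)}

Here all constants depend only on $s$, $\epsilon$ and $(r_n)_n$. By enlarging $C$ in the statement, we may assume that $n$ is large. For a triple $(j,\ba,\rho)\in V\times\mathcal A_n\times\mathcal R_n$, where $\bw=\bw_j$ has at most $s$ nonzero entries, set
\[
e_k=\ba^\top\bZ_k^\rho-\bw^\top\bZ_k,\qquad \mathcal D(\ba,\rho)=\sum_{k=n}^{2n-1}e_k^2,\qquad\delta=|\ba-\bw|.
\]
There are at most $(nN)^{2s+5}$ such triples.

\medskip\noindent{\em First step: a minimizer predicts well.}
Round $\bw$ to $\ba_0\in\mathcal A_n$ with $\supp\ba_0\subseteq\supp\bw$ and $|\ba_0-\bw|\le s/n$. Round $(c,\gamma)$ to obtain $\rho^0\in\mathcal R_n$ with $|\rho^0_k-r_k|\le Cn^{-\gamma}\rho^0_k$ for $n/2\le k\le2n$. Iterating \eqref{filter} from time $\lceil n/2\rceil$ gives $|Z_{k,h}^{\rho^0}-Z_{k,h}|\le Cn^{-\gamma}$ for $n\le k\le2n$. Hence $\mathcal D(\ba_0,\rho^0)\le C$.

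The sum \eqref{contrast} equals $\sum_k(\Delta M_{k+1,j})^2-2\sum_ke_k\Delta M_{k+1,j}+\mathcal D(\ba,\rho)$. By Lemma~\ref{lem:ball}(a) and a union bound, with probability at least $1-\frac13(nN)^{-2}$ all triples satisfy
\[
\Big|2\sum_{k=n}^{2n-1}e_k\Delta M_{k+1,j}\Big|\le\tfrac12\mathcal D(\ba,\rho)+C\ln(nN).
\]
On this event, comparison with $(\ba_0,\rho^0)$ shows that, for every $S\supseteq\supp\bw$, every minimizer satisfies
\begin{equation}\label{upperD}
\mathcal D(\ba,\rho)\le C\ln(nN).
\end{equation}

\noindent{\em Second step: the response of $e_k$ to the noise.}
Fix a triple with $\delta>0$. Let $A=\supp\ba\cup\supp\bw$ and
\[
\bb_k=\rho_k\ba-r_k\bw,\qquad \bar r=\max_{n\le k\le2n}\max\{\rho_k,r_k\},\qquad \ell=\lceil(16s\bar r)^{-1}\rceil.
\]
Then $(\ell-1)\bar r\le(16s)^{-1}\le\ell\bar r$ and $\ell\le Cn^\gamma\le n/4$. Since $\ba$ and $\bw$ are probability vectors, $|\rho_k-r_k|=|\one^\top\bb_k|\le|\bb_k|$. Moreover,
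\[
\rho_k(\ba-\bw)=\bb_k-(\rho_k-r_k)\bw,\qquad r_k(\ba-\bw)=\bb_k-(\rho_k-r_k)\ba.
\]
As $\max\{\rho_k,r_k\}\ge\bar r/3$ for $n\le k\le2n$, it follows that $|\bb_k|\ge\delta\bar r/6$ for these $k$. A direct computation gives
\[
e_{k+1}=(1-\rho_k)e_k+\mathbf d_k^\top\bZ_k+\bb_k^\top\dM_{k+1},\qquad \mathbf d_k=W\bb_k-(\rho_k-r_k)\bw.
\]
Since $W$ does not increase the norm $|\cdot|$, we have $|\mathbf d_k|\le2|\bb_k|$.

Fix $k\in[n,2n-\ell)$, and let the indices $i,m$ range over $[k,k+\ell)$. By the last recursion and \eqref{dyn},
\[
e_{k+\ell}-E[e_{k+\ell}\mid\F_k]=\sum_i\bh_i^\top\dM_{i+1},\qquad\bh_i=\vartheta_i\bb_i+\bh_i',
\]
with the deterministic coefficients
\[
\vartheta_i=\prod_{m>i}(1-\rho_m)\ge\frac{15}{16},\qquad
\bh_i'=r_i\sum_{m>i}\vartheta_m\prod_{i<l<m}\big((1-r_l)I+r_lW\big)\,\mathbf d_m.
\]
Put $\beta=\sum_i|\bb_i|\ge\ell\delta\bar r/6$. Then $|\bh_i'|\le2\bar r\beta$ and $\bh'_{k+\ell-1}=\mathbf 0$. Let $\bh_i^A$ be the restriction of $\bh_i$ to $A$. The vector $\bb_i$ is supported in $A$, which has at most $2s$ elements, and so
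\[
\sum_i\|\bh_i^A\|\ge\frac{15\beta}{16\sqrt{2s}}-2(\ell-1)\bar r\beta\ge\frac\beta{2s}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{resp}
\sum_i\|\bh_i^A\|^2\ge\frac{\beta^2}{4s^2\ell}\ge\kappa\delta^2\bar r.
\end{equation}
The coordinates outside $A$ contribute at most $4(\ell-1)\bar r^2\beta^2\le\beta^2/(4s^2\ell)$ to $\sum_i\|\bh_i\|^2$. Hence $\sum_i\|\bh_i\|^2\le2\sum_i\|\bh_i^A\|^2$.

\medskip\noindent{\em Third step: a wrong candidate predicts badly.}
Let $\Omega_k=\{\epsilon\le p_{k,h}\le1-\epsilon\text{ for all }h\in A\}$. On $\Omega_k$, relation \eqref{slowvar} gives $v_{i,h}\ge\epsilon/4$ for $h\in A$ and $k\le i<k+\ell$. Thus the variance of $e_{k+\ell}$ given $\F_k$ is at least $\frac\epsilon8\sum_i\|\bh_i\|^2$. By Lemma~\ref{lem:ball}(c) and \eqref{resp}, there is a constant $\kappa_0>0$ such that the indicator $\chi_k$ of the event
\[
\Omega_k^c\cup\{e_{k+\ell}^2\ge\kappa_0\delta^2n^{-\gamma}\}\in\F_{k+\ell}
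\]
satisfies $E[\chi_k\mid\F_k]\ge\kappa_0$.

Split $[n,2n-\ell)$ into $\ell$ progressions of step $\ell$. Each has at least $n/(2\ell)\ge\kappa n^{1-\gamma}$ terms. By Azuma's inequality along each progression, $\sum_k\chi_k\ge\kappa_0n/4$ outside an event of probability at most $n\exp(-\kappa n^{1-\gamma})$. Outside that event,
\begin{equation}\label{lowerD}
A\subseteq V_n(\epsilon)\quad\Longrightarrow\quad\mathcal D(\ba,\rho)\ge\tfrac14\kappa_0^2\,|\ba-\bw|^2\,n^{1-\gamma}.
\end{equation}
Since $n^{1-\gamma}\ge C\ln(nN)$, this holds for all triples with probability at least $1-\frac13(nN)^{-2}$. Statement (i) follows from \eqref{upperD} and \eqref{lowerD}.

\medskip\noindent{\em Fourth step: the set $\widetilde V_n$.}
Over $\lceil\sqrt n\rceil$ consecutive times in $[n,2n)$, the probability $p_{k,h}$ varies by at most $Cn^{1/2-\gamma}\le\epsilon/2$, by \eqref{slowvar}. By Lemma~\ref{lem:ball}(b), the average of $\Delta M_{k+1,h}$ over these times exceeds $\epsilon/2$ in modulus with probability at most $2\exp(-\epsilon^2\sqrt n/2)$. There are at most $nN$ such averages, and $\sqrt n\ge C\ln(nN)$. Hence (ii) fails with probability at most $\frac13(nN)^{-2}$. \qed

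\subsection{Proof of Theorem~\ref{th:fano} (lower bound for large networks)}

The joint law of the first $N-1$ agents is the same under all the matrices $W^{(i)}$. Given their whole trajectories, the actions of agent $N$ are independent, with means $Z_{k,1}+\delta(Z_{k,i}-Z_{k,1})$. The Kullback--Leibler divergence of the Bernoulli law with mean $q$ from the one with mean $p$ is at most $(q-p)^2/(p(1-p))$. So the divergence of $P_{W^{(i)}}(\cdot\mid A_\epsilon)$ from $P_{W^{(1)}}(\cdot\mid A_\epsilon)$ on $\F_n$ is at most
\[
\frac{\delta^2}{\epsilon(1-\epsilon)P(A_\epsilon)}\sum_{k<n}u_k,\qquad u_k=E[(Z_{k,i}-Z_{k,1})^2].
\]
The difference $X_{k+1,i}-X_{k+1,1}$ is conditionally centered, and so $u_{k+1}\le(1-r_k)^2u_k+r_k^2$. Lemma~\ref{lem:rec} gives $u_k\le Cr_k$. Thus every divergence is at most $C\delta^2\tau_n$, and Fano's inequality concludes the proof. \qed

\subsection{Proof of Theorem~\ref{th:eff} (efficiency in the diffusive case)}

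Set $G_n=\sum_{k=1}^{n-1}\bY_k\bY_k^\top$ and $S_n=\sum_{k=1}^{n-1}\bY_k\dM_{k+1}^\top$.

\medskip\noindent{\em First step: the Gram matrix.}
Let $\Xi_k=c^{-1}k^\gamma\bY_k\bY_k^\top$. Since $c^{-1}((k+1)^\gamma-k^\gamma)\to\theta$, relation \eqref{dyn} gives
\begin{align*}
\Xi_{k+1}-\Xi_k={}&\theta\bY_k\bY_k^\top-B\bY_k\bY_k^\top-\bY_k\bY_k^\top B^\top+o(1)\|\bY_k\|^2\\
&+(1+o(1))\,r_kH^\top\mathrm{diag}(v_{k,1},\dots,v_{k,N})H+m_{k+1}.
\end{align*}
Here the terms $o(1)$ have deterministic bounds, and $m_{k+1}$ is a martingale difference of size $O(\|\bY_k\|+r_k)$. Sum over $k<n$ and divide by $\tau_n$. By \eqref{mom}, the left side, the error terms and the martingale tend to zero in $L^1$. Since $v_{k,j}\to\sigma^2$, we get $(BG_n+G_nB^\top-\theta G_n)/\tau_n\to\sigma^2I$ in probability. Together with \eqref{proxy}, this yields
\begin{equation}\label{gram}
G_n/\tau_n\stackrel P\longrightarrow\sigma^2\Sigma,\qquad\check G_n/\tau_n\stackrel P\longrightarrow\sigma^2\Sigma.
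\end{equation}

\noindent{\em Second step: proof of (i).}
The columns of $S_n$ are orthogonal martingales, with predictable variations $\sum_kv_{k,j}\bY_k\bY_k^\top=\tau_n(\sigma^4\Sigma+o_P(1))$. The Lyapunov condition holds by \eqref{mom}. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $S_n/\sqrt{\tau_n}$ converges stably to the Gaussian kernel with independent $\mathcal N(\mathbf 0,\sigma^4\Sigma)$ columns.

Take $W'=W$ in \eqref{LSerr}. The sum there differs from $S_n$ by a convergent martingale, a bounded term and a term of size $O(\sum_{k<n}k^{-b_0}\|\bY_k\|)$. The last one has mean $o(\sqrt{\tau_n})$, because $b_0>1/2$. Hence, on $\cE$,
\begin{equation}\label{linear}
\sqrt{\tau_n}\,(\widehat W_n-W)=\sigma^{-2}H\Sigma^{-1}S_n/\sqrt{\tau_n}+o_P(1),
\end{equation}
which proves (i).

\medskip\noindent{\em Third step: proof of (ii).}
Let $W_n=W+\tau_n^{-1/2}H\Lambda$ and $\cE_\infty=\bigcap_n\cE_n\subseteq\cE$. By \eqref{LR}, on $\cE_n$ the log-likelihood ratio of $W_n$ with respect to $W$ is
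\[
\mathcal L_n=\sum_{k<n}\sum_j\ln(1+t_{k,j}),\qquad t_{k,j}=1_{\cE_k}\frac{[\Lambda^\top\bY_k]_j\,\Delta M_{k+1,j}}{\sqrt{\tau_n}\,v_{k,j}},
\]
and $|t_{k,j}|\le C\tau_n^{-1/2}$. By \eqref{mom}, the sum $\sum t_{k,j}^2$ differs from its compensator by $o_P(1)$. By \eqref{gram}, it therefore tends to $\tr(\Lambda^\top\Sigma\Lambda)$ in probability on $\cE_\infty$.

In $\sum t_{k,j}$, replace $v_{k,j}$ by $v_{m,j}$ for $k\ge m$. By \eqref{mom}, the change has second moment at most $C\sup_{k\ge m,\,j}(E[(v_{k,j}-v_{m,j})^4])^{1/2}$, uniformly in $n$, and this bound vanishes as $m\to\infty$. Hence $\sum t_{k,j}=\sigma^{-2}\tr(\Lambda^\top S_n)/\sqrt{\tau_n}+o_P(1)$ on $\cE_\infty$. By \eqref{linear},
\[
\mathcal L_n=\tr(\Lambda^\top\Delta_n)-\tfrac12\tr(\Lambda^\top\Sigma\Lambda)+o_P(1)\qquad\text{on }\cE_\infty.
\]
The limit law of $\Delta_n$ follows from the stable convergence in (i).

It remains to show that the conditioning has no effect, that is, $P_{W_n}(\cE_n)\to P_W(\cE_\infty)$. Under $P_W(\cdot\mid\cE_\infty)$, the limit in law of $e^{\mathcal L_n}$ has mean one. So Fatou's lemma gives $\liminf_nP_{W_n}(\cE_n)\ge P_W(\cE_\infty)$. Conversely, $\limsup_nP_{W_n}(\cE_n)\le\lim_nP_{W_n}(\cE_m)=P_W(\cE_m)$ for every $m$. \qed

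\subsection{Proof of Theorem~\ref{th:limit} (almost sure limit in the case $\gamma=1$)}

Set $\bU_k=\sqrt k\,\bY_k$ and $\bet_k=\dM_{k+1}/\sqrt k$. By \eqref{dyn}, Assumption~\ref{ass:r} and $\|\bU_k\|\le C\sqrt k$,
\begin{equation}\label{zeta}
\bze_k:=\bU_{k+1}-(1+1/k)^K\bU_k=cH^\top\bet_k+O(k^{-3/2}),
\end{equation}
with a deterministic constant in the error term. Consequently,
\begin{equation}\label{duhamel}
\bU_n=\Big(\frac nm\Big)^K\bU_m+\sum_{k=m}^{n-1}\Big(\frac n{k+1}\Big)^K\bze_k.
\end{equation}
There is $a>0$ such that $\|t^K\Pi_+\|\le Ct^a$ for $t\le1$, while $\|t^K\Pi_0\|\le C(1+\ln t)^d$ for $t\ge1$. So $n^{-K}\Pi_+\bU_n$ is the sum of an $L^2$-bounded martingale and an absolutely convergent series. Hence $\bxi$ exists, and
\begin{equation}\label{split}
\bU_n=n^K\bxi+\Pi_0\bU_n+\bR_n,\qquad\bR_n=-\sum_{k\ge n}\Big(\frac n{k+1}\Big)^K\Pi_+\bze_k.
\end{equation}
Note that $\bR_n$ depends on the future noise.

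\begin{lem}\label{lem:xi}
Let $\bx\in\mathbb C^d\setminus\{\mathbf 0\}$ be deterministic, with $K^\top\bx=\mu\bx$ and $\re(\mu)>0$. Then $\bx^\top\bxi=\lim_nn^{-\mu}\bx^\top\bU_n$ is nonzero almost surely on $\cE$.
\end{lem}

\begin{proof}
By \eqref{zeta} and \eqref{split},
\[
n^\mu\bx^\top\bxi=\bx^\top\bU_n+\sum_{k\ge n}\bh_k^\top\dM_{k+1}+O(n^{-1/2}),\qquad\bh_k=\frac c{\sqrt k}\Big(\frac n{k+1}\Big)^\mu H\bx.
\]
We have $\sum_{k\ge n}\|\bh_k\|^2\le C$ and $\sum_{n\le k<2n}\|\bh_k\|^2\ge\kappa$. Apply Lemma~\ref{lem:ball}(c), with \eqref{slowvar}, to the real or to the imaginary part. For each $\epsilon>0$ and all large $n$, we get $P(\bx^\top\bxi\ne0\mid\F_n)\ge\kappa(\epsilon)>0$ on $\{\min_jv_{n,j}\ge\epsilon\}$. L\'evy's zero-one law gives the claim.
\end{proof}

We can now prove the last two statements of the theorem. If $\cC\ne E_+$, the range of $F$ is $K^\top$-invariant. Its complexification therefore contains an eigenvector $\bx$ of $K^\top$ whose eigenvalue has positive real part, and $\bx^\top\bxi=0$. For regular $W$ there are finitely many such eigenvectors up to scaling, and so $\cC=E_+$ almost surely on $\cE$ by Lemma~\ref{lem:xi}. For non-regular $W$, one of these eigenspaces has dimension at least two, and so it always contains a vector $\bx\ne\mathbf 0$ with $\bx^\top\bxi=0$. This vector annihilates $E_0\oplus\cC$, whence $W^\sharp\ne W$. Moreover, the equality $W^\sharp=W_0$ determines the range of $F$. It thus forces $\bx^\top\bxi=0$ for a deterministic eigenvector $\bx$, which has probability zero on $\cE$.

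It remains to prove the convergence. We argue almost surely on $\cE$ and for large $n$, and we write
\[
T=\ln n,\qquad L=\ln\ln n,\qquad\|\bx\|_n^2=\sum_{k=1}^n\frac{(\bx^\top\bU_k)^2}k=\sum_{k=1}^n(\bx^\top\bY_k)^2\quad(\bx\in\R^d).
\]
In the pathwise estimates, constants may be random, but they do not depend on $n$ or $\bx$. For a polynomial $q(t)=\sum_iq_it^i$ of degree at most $d$, put $q[\bU]_k=\sum_iq_i\bU_{2^ik}$. Clearly,
\begin{equation}\label{shift}
\sum_{k\le2^{-d}n}k^{-1}(\bx^\top q[\bU]_k)^2\le C\|\bx\|_n^2.
\end{equation}

\noindent{\em First step: pathwise bounds.}
By Lemma~\ref{lem:ball}(b) and the Borel--Cantelli lemma, the partial sums of $(\bet_k)_k$ within $[2^j,2^{j+1})$ are $O(\sqrt{\ln j})$. Summation by parts gives, for $m\le n$, $m\le m'\le2m$ and every $C^1$ function $\phi$,
\begin{equation}\label{abel}
\Big\|\sum_{k=m}^{m'}\phi(k)\bet_k\Big\|\le C\sqrt L\sup_{m\le t\le m'}\big(|\phi(t)|+t|\phi'(t)|\big).
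\end{equation}
Applying this on dyadic blocks in \eqref{split} and \eqref{duhamel}, we find
\begin{equation}\label{size}
\bR_n=O(\sqrt L),\qquad\Pi_0\bU_n=O(T^{d+2}).
\end{equation}
By \eqref{mom2}, $\sum_kk^{-1}|v_{k,j}-\sigma^2|<+\infty$. The martingale part of $\sum_k\bet_k\bet_k^\top$ converges, and so
\begin{equation}\label{qv}
\sum_{k\le n}\bet_k\bet_k^\top=\sigma^2TI+O(1).
\end{equation}

\noindent{\em Second step: every direction is excited.}
We claim that
\begin{equation}\label{lower}
\|\bx\|_n^2\ge\kappa T\|\bx\|^2.
\end{equation}
Let $q$ be the monic characteristic polynomial of $2^K$. By \eqref{duhamel} and the Cayley--Hamilton theorem,
\[
q[\bU]_k=\mathbf O_k+O(k^{-1/2}),\qquad\mathbf O_k=\sum_{l=k}^{2^dk-1}\Phi_{k,l}H^\top\bet_l.
\]
The matrices $\Phi_{k,l}$ are deterministic and bounded. For $l\ge2^{d-1}k$ they equal $c(2^dk/(l+1))^K$, and so they have bounded inverses.

The matrices $\Theta_j=\sum_{2^j\le k<2^{j+1}}k^{-1}\mathbf O_k\mathbf O_k^\top$ are $\F_{2^{j+d+1}}$-measurable, and they are bounded in $L^2$ by Lemma~\ref{lem:ball}(b). By \eqref{slowvar}, the smallest eigenvalue of $E[\Theta_j\mid\F_{2^j}]$ is at least $\kappa\min_hv_{2^j,h}$. The matrices $\Theta_j-E[\Theta_j\mid\F_{2^j}]$ are martingale differences along each progression of step $d+1$, and so their averages tend to zero. Hence the smallest eigenvalue of $\sum_{k\le2^{-d}n}k^{-1}\mathbf O_k\mathbf O_k^\top$ is at least $\kappa T$. Now \eqref{lower} follows from \eqref{shift}.

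\medskip\noindent{\em Third step: separation of the explosive part.}
Let $\mathcal X$ be the span of the entries of $t\mapsto e^{tK}\Pi_+$, with a fixed norm $\|\cdot\|_*$. It is a finite-dimensional, translation invariant space of analytic functions, and
\begin{equation}\label{decay}
|\phi(t)|+|\phi'(t)|\le Ce^{at}\|\phi\|_*\qquad(\phi\in\mathcal X,\ t\le0).
\end{equation}
Consider $\phi(t)=\bx^\top e^{tK}n^K\bxi$, so that $\bx^\top k^K\bxi=\phi(\ln(k/n))$.

Now let $q$ be the characteristic polynomial of $2^K$ restricted to $E_0$, and let $\psi(t)=\sum_iq_i\phi(t+i\ln2)$. The roots of $q$ have modulus at most one, whereas the eigenvalues of the translation by $\ln2$ on $\mathcal X$ have modulus greater than one. Hence $\|\phi\|_*\le C\|\psi\|_*$. Since $q(2^K)\Pi_0=0$, relations \eqref{duhamel}, \eqref{split}, \eqref{abel} and \eqref{size} give
\[
\psi(\ln(k/n))=\bx^\top q[\bU]_k+O(\sqrt L\,\|\bx\|)\qquad(k\le2^{-d}n).
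\]
Square, divide by $k$ and sum over $2^{-d-1}n<k\le2^{-d}n$. On the left we get a Riemann sum, which converges, as a quadratic form in $\psi\in\mathcal X$, to a positive definite form. By \eqref{shift} and \eqref{lower}, we conclude that
\begin{equation}\label{phi}
\|\phi\|_*\le C\|\bx\|_n.
\end{equation}

We record two consequences. First, by \eqref{split}, \eqref{size}, \eqref{lower} and \eqref{decay}, the numbers $f_k=\bx^\top\Pi_0\bU_k$ satisfy
\begin{equation}\label{f}
\sum_{k\le n}k^{-1}f_k^2\le C\big(\|\bx\|_n^2+\|\phi\|_*^2+TL\|\bx\|^2\big)\le CL\|\bx\|_n^2.
\end{equation}
Second, the vectors $e^{tK}\bxi$, $0\le t\le1$, span $\cC$. So the orthogonal projection $\bx_\cC$ of $\bx$ on $\cC$ satisfies
\begin{equation}\label{xC}
\|\bx_\cC\|\le C\sup_{0\le t\le1}|\phi(t-T)|\le Cn^{-a}\|\bx\|_n.
\end{equation}

\noindent{\em Fourth step: $W^\sharp$ nearly solves the normal equations.}
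Since $F^\top\bU_k=F^\top\bR_k$, the rescaled residuals of $W^\sharp$ are
\[
\bet_k^\sharp:=k^{-1/2}\big(\bX_{k+1}-W^{\sharp\top}\bZ_k\big)=\bet_k+(ck)^{-1}HFQ^{-1}F^\top\bR_k.
\]
We claim that
\begin{equation}\label{normal}
\Big\|\sum_{k\le n}(\bx^\top\bU_k)\,\bet_k^\sharp\Big\|\le CL\|\bx\|_n.
\end{equation}
We treat the three terms of \eqref{split} in turn.

(a) {\em The term $k^K\bxi$.} By \eqref{abel}, \eqref{size} and \eqref{decay}, its contribution is $O(\sqrt L\,\|\phi\|_*)$, and \eqref{phi} applies.

(b) {\em The term $\Pi_0\bU_k$.} Lemma~\ref{lem:self}, with \eqref{size}, \eqref{lower} and \eqref{f}, gives $\|\sum_{k\le n}f_k\bet_k\|\le CL\|\bx\|_n$. Next, for any scalars $g_k$, an exchange of the order of summation gives
\begin{equation}\label{fubini}
\sum_{k\le n}g_k\bR_k=\Psi_n\bR_{n+1}-\sum_{i\le n}\Psi_i\bze_i,\qquad\Psi_i=\sum_{k\le i}g_k\Big(\frac k{i+1}\Big)^K\Pi_+.
\end{equation}
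Take $g_k=f_k/k$. The Cauchy--Schwarz inequality gives $\|\Psi_i\|^2\le C\sum_{k\le i}k^{-1}f_k^2(k/i)^a$. By \eqref{f},
\[
\max_{i\le n}\|\Psi_i\|^2+\sum_{i\le n}i^{-1}\|\Psi_i\|^2\le CL\|\bx\|_n^2.
\]
Each entry of $\Psi_i$ is the scalar product of $\bx$ with an $\F_i$-measurable vector of size $O((1+\ln i)^{d+2})$. So Lemma~\ref{lem:self} and \eqref{zeta} apply to the last sum in \eqref{fubini}, and we get $\|\sum_{k\le n}k^{-1}f_k\bR_k\|\le CL\|\bx\|_n$.

(c) {\em The term $\bR_k$.} Take $g_k=\eta_{k,j}$ in \eqref{fubini}. The terms with $k<i$ in $\Psi_i$ have an $\F_i$-measurable sum, which is $O(\sqrt L)$ by \eqref{abel}. By Lemma~\ref{lem:self}, they contribute $O(L\sqrt T)$. The boundary term is $O(L)$, and the terms with $k=i$ are evaluated by \eqref{zeta} and \eqref{qv}. Thus
\begin{equation}\label{Reta}
\sum_{k\le n}\bR_k\bet_k^\top=-c\sigma^2T\,\Pi_+H^\top+O(L\sqrt T).
\end{equation}
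Let $\Gamma=\sum_{k\le n}k^{-1}\bR_k\bR_k^\top$. We have $\bR_{k+1}=(I+K/k)\bR_k+c\Pi_+H^\top\bet_k+O(k^{-3/2})$. Summing the increments of $\bR_k\bR_k^\top$, and using \eqref{size}, \eqref{qv} and \eqref{Reta}, we obtain
\[
K\Gamma+\Gamma K^\top-2c^2\sigma^2T\,\Pi_+\Pi_+^\top+c^2\sigma^2T\,\Pi_+\Pi_+^\top=O(L\sqrt T).
\]
Since $F^\top K=JF^\top$ and $F^\top\Pi_+=F^\top$, this gives $F^\top\Gamma F=c^2\sigma^2TQ+O(L\sqrt T)$. The leading terms now cancel:
\begin{equation}\label{cancel}
\sum_{k\le n}F^\top\bR_k\bet_k^{\sharp\top}=-c\sigma^2TF^\top H^\top+c^{-1}(F^\top\Gamma F)Q^{-1}F^\top H^\top+O(L\sqrt T)=O(L\sqrt T).
\end{equation}

Finally, $\bx^\top\bR_k=(\Pi_+^\top\bx)^\top\bR_k$. Write $\Pi_+^\top\bx=FF^\top\Pi_+^\top\bx+\bx'$, with $\bx'\in E_0\oplus\cC$. As a linear form, $\bx'$ vanishes on $E_0$ and agrees with $\bx$ on $\cC$. Hence $\|\bx'\|\le C\|\bx_\cC\|$. Since $\sum_{k\le n}\bR_k\bet_k^{\sharp\top}=O(TL)$, relations \eqref{xC} and \eqref{cancel} bound the contribution of $\bR_k$ by
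\[
CL\sqrt T\,\|\bx\|+CTLn^{-a}\|\bx\|_n.
\]
By \eqref{lower}, this completes the proof of \eqref{normal}.

\medskip\noindent{\em Fifth step: conclusion.}
By \eqref{proxy} and \eqref{lower}, $\bx^\top\check G_{n+1}\bx=(1+o(1))\|\bx\|_n^2$, uniformly in $\bx$. Let $\check S$ be the sum in \eqref{LSerr}, at time $n+1$ and with $W'=W^\sharp$. Then
\[
\check S=\sum_{k\le n}\bU_k\bet_k^{\sharp\top}+H^\top\sum_{k\le n}\sqrt k\,\bD_k\bet_k^{\sharp\top}-\sum_{k\le n}\check\bY_k\bD_k^\top W^\sharp.
\]
By \eqref{proxy} and \eqref{size}, the second sum is a convergent martingale plus an absolutely convergent series. The third sum, multiplied on the left by $\bx^\top$, is $O(\|\bx\|_n)$ by the Cauchy--Schwarz inequality. With \eqref{normal}, we get $\|\check G_{n+1}^{-1/2}\check S\|\le CL$. By \eqref{lower}, $\|\widehat W_{n+1}-W^\sharp\|\le CL/\sqrt T$. \qed

\subsection{Proof of Theorem~\ref{th:imposs} (failure of every estimator)}

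Set $\mu=c(\lambda-\lambda_c)>0$ and $\beta=2\mu/c$, so that $W=W_\bu+\beta\bu\bu^\top$. Since $\mathcal U\subseteq\one^\perp$, the matrix $W_\bu$ has unit column sums. Write $P_\bu=P_{W_\bu}$, and let $\Lambda_n(\bu)$ be the density of $P_\bu$ with respect to $P_W$ on $\F_n$.

\medskip\noindent{\em First step: growth of the likelihood ratio.}
We claim that, for each $\bu\in\mathcal I$,
\begin{equation}\label{LRbound}
\sup_nn^{-\mu}\Lambda_n(\bu)<+\infty\qquad P_\bu\text{-almost surely on }\cE.
\end{equation}
In this step we work under $P_\bu$, and $\bet_k$, $v_{k,j}$, $\bnu$, $\widetilde Z_k$ refer to $W_\bu$. We use repeatedly that a martingale converges on the event where its predictable variation is finite.

Let $y_k=\sqrt k\,\bu^\top\bZ_k$. Since $W_\bu\bu=(2\lambda_c-\lambda)\bu$, relation \eqref{zeta} reads
\begin{equation}\label{y}
y_{k+1}=(1-\mu/k)y_k+c\,\bu^\top\bet_k+O(k^{-3/2}).
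\end{equation}
By \eqref{duhamel} and Lemma~\ref{lem:ball}(b), $\sup_kE[y_k^4]<+\infty$. With \eqref{mom2}, this gives
\begin{equation}\label{summable}
\sum_kk^{-3/2}(1+y_k^4)+\sum_kk^{-1}(1+y_k^2)\|\bY_k\|<+\infty\qquad\text{almost surely}.
\end{equation}
Put $\psi(z)=1/(z(1-z))$ and $\psi_k=\psi(\widetilde Z_k)$. On $\cE$, the sequence $(\psi_k)_k$ is bounded and $v_{k,j}^{-1}=\psi_k+O(\|\bY_k\|)$. By \eqref{LR},
\[
-\ln\Lambda_n(\bu)=\sum_{k=1}^{n-1}\sum_j\ln\Big(1+\frac{\beta u_jy_k\eta_{k,j}}{v_{k,j}}\Big)+O(1).
\]
Expand the logarithm to the second order, replace $\eta_{k,j}^2$ by its conditional mean $v_{k,j}/k$, and then replace $v_{k,j}^{-1}$ by $\psi_k$. By \eqref{summable}, each operation changes the sum by a convergent series. Hence
\[
-\ln\Lambda_n(\bu)=\sum_{k=1}^{n-1}\psi_k\Big[\beta y_k\bu^\top\bet_k-\frac{\beta^2y_k^2}{2k}\Big]+O(1).
\]
Squaring \eqref{y} shows that the bracket equals
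\[
\mu c^{-2}(y_{k+1}^2-y_k^2)-\mu(\bu^\top\bet_k)^2+O\big(k^{-3/2}(1+y_k^2)\big).
\]
Since $\|\bu\|=1$, relation \eqref{summable} gives $\sum_{k<n}\psi_k(\bu^\top\bet_k)^2=\ln n+O(1)$. Moreover,
\[
\sum_{k=1}^{n-1}\psi_k(y_{k+1}^2-y_k^2)=\psi_ny_n^2-\psi_1y_1^2-\sum_{k=1}^{n-1}y_{k+1}^2(\psi_{k+1}-\psi_k).
\]
The general term of the last sum is $y_k^2\psi'(\widetilde Z_k)r_k\bnu^\top\dM_{k+1}+O(k^{-3/2}(1+y_k^2))$, and so this sum converges. Therefore
\[
\ln\Lambda_n(\bu)=\mu\ln n-\mu c^{-2}\psi_ny_n^2+O(1),
\]
which implies \eqref{LRbound}.

\medskip\noindent{\em Second step: domination of the mixture.}
Let $\mathbf z_n$ be the orthogonal projection of $\sqrt n\,\bZ_n$ on $\mathcal U$. For $M>0$, set
\[
\Omega_n^M(\bu)=\big\{\Lambda_n(\bu)\le Mn^\mu,\ \ |\bu^\top\mathbf z_n|\le M,\ \ \|\mathbf z_n\|\ge n^\mu/M\big\}\in\F_n.
\]
A unit vector of $\mathcal U$ orthogonal to $\bu$ is an eigenvector of $W_\bu$ with eigenvalue $\lambda$. So Lemma~\ref{lem:xi}, applied to $W_\bu$, gives $\liminf_nn^{-\mu}\|\mathbf z_n\|>0$, $P_\bu$-almost surely on $\cE$. Also, $\bu^\top\mathbf z_n=y_n$ is bounded in $L^4(P_\bu)$. Together with \eqref{LRbound}, Fatou's lemma and dominated convergence, these facts yield
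\begin{equation}\label{good}
\lim_{M\to\infty}\limsup_n\int_{\mathcal I}P_\bu\big(\cE\setminus\Omega_n^M(\bu)\big)\,d\bu=0.
\end{equation}
For a fixed trajectory, $\Omega_n^M(\bu)$ can occur only if $|\bu^\top\mathbf z_n|\le M^2n^{-\mu}\|\mathbf z_n\|$ and $\mathbf z_n\ne\mathbf 0$. The set of these $\bu$ has length at most $2\pi M^2n^{-\mu}$. Hence, for every $A\in\F_n$,
\[
\int_{\mathcal I}P_\bu\big(A\cap\Omega_n^M(\bu)\big)\,d\bu=E_W\Big[1_A\int_{\mathcal I}\Lambda_n(\bu)1_{\Omega_n^M(\bu)}\,d\bu\Big]\le2\pi M^3P_W(A).
\]
By \eqref{good}, if $A_n\in\F_n$ and $P_W(A_n)\to0$, then $\int_{\mathcal I}P_\bu(A_n\cap\cE)\,d\bu\to0$.

\medskip\noindent{\em Third step: conclusion.}
If $(T_n)_n$ is consistent at $W$, we may take $A_n=\{\|T_n-W\|>\delta,\ \epsilon\le Z_{n,1}\le1-\epsilon\}$. Letting $n\to\infty$ and then $\epsilon\to0$ proves the first statement. Take now $\delta=\beta/2$. Along a subsequence, the integrand tends to zero for almost every $\bu$. Since $\|W_\bu-W\|=\beta$ and $P_\bu(\cE)>0$, the estimator is inconsistent at these $W_\bu$. \qed

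\subsection{Proof of Theorem~\ref{th:exist} (existence of a consistent estimator)}

For $\gamma<1$, see Remark~\ref{rem:blind}. Let $\gamma=1$. If $N=2$, every $W$ is regular and Theorem~\ref{th:limit} applies. Three cases remain.

\medskip\noindent{\em The case $N\ge3$ and $c>c_N^*$.}
If $N=3$, or if $N\ge4$ and $\lambda_c\ge0$, take $W=\lambda I+(1-\lambda)N^{-1}\one\one^\top$. If $N\ge4$ and $\lambda_c<0$, take $W=-\lambda\mathsf P+(1+\lambda)N^{-1}\one\one^\top$, where $\mathsf P$ is the matrix of the permutation $(1\,2)(3\,4)$. In both cases $\lambda$ is an eigenvalue of geometric multiplicity at least two.

The condition $c>c_N^*$ means $\lambda_c>-1/2$ for $N=3$ and $\lambda_c>-1$ for $N\ge4$. So $W$ has positive entries when $\lambda=\lambda_c$. For $\lambda$ slightly larger than $\lambda_c$, the matrix $W$ and all the matrices $W_\bu$ still have positive entries. By Theorem~\ref{th:imposs}, no estimator is consistent at all of them.

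\medskip\noindent{\em The case $c\le1/4$.}
For a real matrix $W$ with unit column sums, define $K$ as before and set
\[
\mathcal J(W)=(W-W^\top,\ K^\top K).
\]
The matrix associated with $W^\sharp$ is $K^\sharp=K-FQ^{-1}F^\top$. From $F^\top K=JF^\top$ and $Q^{-1}J+J^\top Q^{-1}=Q^{-2}$, we get $\mathcal J(W^\sharp)=\mathcal J(W)$. So $\mathcal J(\widehat W_n)\to\mathcal J(W)$ almost surely on $\cE$, by Theorem~\ref{th:limit}. It suffices to show that $\mathcal J$ is injective on the compact set of nonnegative matrices with unit column sums. Indeed, a minimizer of $\|\mathcal J(\cdot)-\mathcal J(\widehat W_n)\|$ over this set is then consistent.

Let $W,W'$ belong to this set, with $\mathcal J(W)=\mathcal J(W')$. Since $\lambda_c\le-1$, all the eigenvalues of $K$ and $K'$ have nonnegative real part. The matrix $S=K-K'$ is symmetric, $W-W'=c^{-1}HSH^\top$, and
\[
K^\top S+SK=S^2,\qquad\text{that is,}\qquad K^\top S=-SK'.
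\]
Thus the range of $S$ is $K^\top$-invariant and its kernel is $K'$-invariant. Suppose that $S\ne0$, and choose $\bx\in\mathbb C^d$ with $S\bx\ne\mathbf 0$ and $K^\top S\bx=\mu S\bx$. The first identity gives $2\re(\mu)\,\overline\bx^\top S\bx=\|S\bx\|^2>0$. So $\re(\mu)\ne0$, and hence $\re(\mu)>0$. The second identity gives $S(K'+\mu I)\bx=\mathbf 0$. So $-\mu$ is an eigenvalue of $K'$ on $\mathbb C^d/\ker S$, which is a contradiction. Hence $W=W'$.

\medskip\noindent{\em The case $N=3$ and $c\le1/3$.}
If $W$ is not regular, then $K=\mu I$ with $\mu>0$. By Lemma~\ref{lem:xi}, $\bxi\ne\mathbf 0$ almost surely on $\cE$. So $F$ has one column and $K^\sharp=\mu(I-2FF^\top)$. It follows that
\[
W=W^\sharp+c^{-1}H\big(\|K^\sharp\|I-K^\sharp\big)H^\top=:\Upsilon(W^\sharp),
\]
where the map $\Upsilon$ is continuous. Moreover, $\tr W^\sharp=1+2\lambda_c\le0$. The diagonal of $W^\sharp$ can vanish only for finitely many vectors $HF$, and this event has probability zero on $\cE$ by Theorem~\ref{th:limit}. Hence $W^\sharp$ has a negative diagonal entry, almost surely on $\cE$.

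Define the estimator as $\Upsilon(\widehat W_n)$ if some diagonal entry of $\widehat W_n$ is below $-(\ln n)^{-1/4}$, and as $\widehat W_n$ otherwise. By the rate in Theorem~\ref{th:limit}, the first alternative eventually holds when $W$ is not regular, and the second one when $W$ is regular. In both cases the estimator converges to $W$ almost surely on $\cE$. \qed

\appendix
\section{Auxiliary results}\label{app}

\begin{lem}\label{lem:rec}
Let $u_k\ge0$ satisfy $u_{k+1}\le(1-\alpha k^{-\gamma})u_k+O(k^{-2\gamma})$, with $\alpha>0$. If $\gamma<1$, then $u_k=O(k^{-\gamma})$. If $\gamma=1$, then $u_k=O(k^{-b})$ for every $b\in(0,1]$ with $b<\alpha$.
\end{lem}

\begin{proof}
Put $b=\gamma$ in the first case. For large $k$,
\[
(k+1)^{-b}-(1-\alpha k^{-\gamma})k^{-b}\ge k^{-b}(\alpha k^{-\gamma}-b/k)\ge\kappa k^{-2\gamma}.
\]
So, for large $C$, the bound $u_k\le Ck^{-b}$ follows by induction.
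\end{proof}

\begin{lem}\label{lem:ball}
{\rm(a)} For adapted vectors $\bh_i\in\R^N$, the process $\exp\big(\sum_{i<n}(\bh_i^\top\dM_{i+1}-\|\bh_i\|^2/8)\big)$ is a supermartingale.

Now let the $\bh_i$ be deterministic, with $0<v=\sum_{i\ge k}\|\bh_i\|^2<+\infty$, and set $\zeta=\sum_{i\ge k}\bh_i^\top\dM_{i+1}$.

{\rm(b)} Given $\F_k$, the probability that some partial sum of $\zeta$ exceeds $t$ in modulus is at most $2e^{-2t^2/v}$. Moreover, $E[\zeta^4\mid\F_k]\le v^2$.

{\rm(c)} Let $m$ be $\F_k$-measurable and $0<\varrho\le1$. On the event $\{E[\zeta^2\mid\F_k]\ge\varrho v\}$,
\[
P\big((m+\zeta)^2\ge\varrho v/2\mid\F_k\big)\ge\varrho^2/32.
\]
\end{lem}

\begin{proof}
Part (a) is Hoeffding's lemma, applied to the conditionally independent entries of $\dM_{i+1}$. Part (b) follows from (a) by the maximal inequality for nonnegative supermartingales and by integration of the tail. For (c), the conditional mean of $(m+\zeta)^2$ is at least $m^2+\varrho v$. Its conditional second moment is at most $8(m^4+v^2)\le8\varrho^{-2}(m^2+\varrho v)^2$. The Paley--Zygmund inequality gives the claim.
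\end{proof}

The last lemma is the self-normalized martingale bound; see \cite[Lemma 1]{LW82}. In this form it follows from \cite[Theorem 1]{APS}, since $\Delta M_{k+1,j}$ is a bounded martingale difference.

\begin{lem}\label{lem:self}
Let $(\mathbf g_k)_k$ be an adapted sequence in $\R^m$. There is an almost surely finite random variable $C$ such that, simultaneously for all $n$, $j$ and $\bx\in\R^m$,
\[
\Big(\sum_{k\le n}\bx^\top\mathbf g_k\,\Delta M_{k+1,j}\Big)^2\le C\Big(\|\bx\|^2+\sum_{k\le n}(\bx^\top\mathbf g_k)^2\Big)\ln\Big(2+\sum_{k\le n}\|\mathbf g_k\|^2\Big).
\]
\end{lem}

\end{document}
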